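\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The optimal rate of asymptotic regularity\\ for convex metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how fast approximate fixed points of a nonexpansive mapping $T$ can be constructed in a bounded convex metric space. After $n$ evaluations of $T$, the best displacement that can be guaranteed has order $(\log n)^2/n$, whereas the Krasnoselski-Mann iteration gives order $1/\sqrt n$. The optimal order is attained by an explicit iteration which takes the midpoint of $x$ and $T^ax$ along a fixed schedule of exponents $a$. The lower bound holds in a single space of hyperbolic type, for every method built from $T$ and convex combinations. In particular, the rate $1/n$ known for hyperbolic spaces does not extend to spaces of hyperbolic type.
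\end{abstract}

\begin{tabular}{ll}
\footnotesize {\it Keywords}: &\footnotesize Nonexpansive mappings, asymptotic regularity, convex metric spaces,\\
&\footnotesize spaces of hyperbolic type, acceleration, random walks\\[0.1cm]
\footnotesize {\it MSC}: & \footnotesize 47H09, 47J26, 60G50
\end{tabular}

\section{Introduction}

This paper concerns the cost of finding a point which a nonexpansive mapping moves by at most $\eps$. We assume only that the distance to a point is convex along segments. We show that the required number of evaluations of the mapping has exact order $\eps^{-1}\log^2(1/\eps)$.

Let $(X,\rho)$ be a metric space and $W:X\times X\times[0,1]\to X$. Consider the axioms
\begin{align*}
(W1)\quad & \rho(z,W(x,y,\lambda))\le (1-\lambda)\rho(z,x)+\lambda \rho(z,y),\\
(W2)\quad & \rho(W(x,y,\lambda),W(x,y,\mu))=|\lambda-\mu|\,\rho(x,y),\\
(W3)\quad & W(x,y,\lambda)=W(y,x,1-\lambda),\\
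(W4)\quad & \rho(W(x,z,\lambda),W(y,w,\lambda)) \le (1-\lambda)\rho(x,y)+\lambda\rho(z,w).
\end{align*}
Axiom (W1) alone defines Takahashi's {\em convex metric spaces} \cite{Tak}. Axioms (W1)--(W3) describe the {\em spaces of hyperbolic type} of Goebel and Kirk \cite{GK}, and all four define Kohlenbach's {\em hyperbolic spaces} \cite{Koh}. Normed spaces and CAT(0)-spaces are hyperbolic. The first three axioms also allow positive curvature: they hold in every CAT(1)-space of diameter at most $\pi/2$.

We write $(1-\lambda)x\oplus\lambda y$ for $W(x,y,\lambda)$ and call a set {\em convex} if it is closed under $W$. Throughout, $C\subseteq X$ is nonempty and convex, with diameter at most $d$. The mapping $T:C\to C$ is {\em nonexpansive}, that is, $\rho(Tx,Ty)\le\rho(x,y)$. Logarithms are to base $2$.

The classical way of making the displacement $\rho(x,Tx)$ small is the Krasnoselski-Mann iteration
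\begin{equation}\label{KM}
x_k:=(1-\lambda_k)x_{k-1}\oplus\lambda_kTx_{k-1}.
\end{equation}
Its asymptotic regularity, $\rho(x_n,Tx_n)\to0$, was proved for suitable $(\lambda_k)$ by Ishikawa \cite{Ish} in normed spaces and by Goebel and Kirk \cite{GK} in spaces of hyperbolic type. Kohlenbach and Leu\c stean \cite{KL} obtained exponential rates in a geodesic setting, and Leu\c stean \cite{Leu} obtained a quadratic rate for CAT(0)-spaces. In normed spaces the following holds, by Baillon and Bruck \cite{BB} for constant $\lambda_k$ and by Cominetti, Soto and Vaisman \cite{CSV} in general.

\begin{theorem}\label{CSV}
If $X$ is a normed space, the iteration (\ref{KM}) satisfies
\[\|x_n-Tx_n\|\le \frac{d}{\sqrt{\pi\sum_{k=1}^n\lambda_k(1-\lambda_k)}}.\]
\end{theorem}

This estimate is sharp \cite{BC}. The recursion behind it can be derived from (W1), so the quadratic rate is available in every convex metric space. We know of no method for which a better rate has been proved in that class, or in spaces of hyperbolic type.

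With (W4) one can do better. Halpern's iteration \cite{Hal}, $x_k:=(1-\lambda_k)x_0\oplus\lambda_kTx_{k-1}$, reaches displacement $O(d/n)$. This was shown by Sabach and Shtern \cite{SS} and Lieder \cite{Lie} in the linear setting; see \cite{CKL} for hyperbolic spaces. The order $1/n$ is optimal already in Hilbert spaces \cite{PR}; see also \cite{CC}. The analysis of Halpern's iteration compares two segments issuing from $x_0$, and (W1) gives no such comparison. One may therefore ask whether the quadratic rate can be beaten without (W4), and by how much.

We answer both questions using the iteration
\begin{equation}\label{iter}
x_0:=x,\qquad x_k:=\frac12x_{k-1}\oplus\frac12T^{a_k}x_{k-1},
\end{equation}
where the $a_k$ are positive integers. Step $k$ costs $a_k$ evaluations of $T$. For a suitable schedule $(a_k)$ of total cost at most $n$, which does not depend on $X$, $T$ or $x$, the final displacement is $O(d(\log n)^2/n)$. We also construct a space of hyperbolic type in which every point obtainable with $n$ evaluations of $T$, and any number of convex combinations, has displacement at least a constant times $(\log n)^2/n$. These two statements form Theorem \ref{main}.

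Our point of departure is the random walk interpretation of (\ref{KM}) in \cite{CSV}, which we adapt to (\ref{iter}) in Lemma \ref{coupling}. It bounds the displacement by the probability that a walk with step sizes $a_k$ avoids the origin. Long steps move the walk cheaply, but they may carry it over the origin. We balance these effects by using the ruler sequence $1,2,1,4,1,2,1,8,\ldots$ at every scale. For the lower bound we build a space whose metric is itself the probability that two random paths do not meet.

Some ingredients have precedents. Powers of $T$ occur in Schu's iteration \cite{Schu} for asymptotically nonexpansive mappings. Schedules of ruler type accelerate gradient descent \cite{AP}. Counting the range of a walk through non-return probabilities goes back to Dvoretzky and Erd\H os \cite{DE}.

We have not optimized our constants, which are large, and in hyperbolic spaces Halpern's iteration remains faster. The table shows the order of the worst-case displacement after $n$ evaluations.

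\begin{center}
\begin{tabular}{|l|l|l|}
\hline
& iteration (\ref{KM}) & optimal method\\
\hline
CAT(0)-spaces & $n^{-1/2}$: \cite{Leu} & $1/n$: \cite{CKL,PR}\\
\hline
normed spaces & $n^{-1/2}$: \cite{BB,CSV} & $1/n$: \cite{SS,PR}\\
\hline
hyperbolic spaces & $n^{-1/2}$: as in \cite{CSV} & $1/n$: \cite{CKL,PR}\\
\hline
spaces of hyperbolic type & $n^{-1/2}$: as in \cite{CSV} & $(\log n)^2/n$: present paper\\
\hline
convex metric spaces & $n^{-1/2}$: as in \cite{CSV} & $(\log n)^2/n$: present paper\\
\hline
\end{tabular}
\end{center}

\section{Convex metric spaces}\label{spaces}

We first specify the methods under consideration. Write $\co(A)$ for the smallest convex set containing $A$.

\begin{definition}
A point $y$ is {\em reachable from $x$ with $n$ evaluations} if $y\in K_n$ for some sets
\[K_0=\{x\},\qquad K_{i+1}=\co(K_i\cup\{Ty_i\}),\quad\text{where } y_i\in K_i.\]
\end{definition}

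There is no restriction on how the points $y_i$ and $y$ are selected. Thus methods with memory, adaptive weights or randomization are included.

In the rest of this section we construct the space used for the lower bound. Let $F$ be the set of formal terms generated by these rules:
\begin{itemize}
\item $o$ is a term;
\item if $x$ is a term, so is $Tx$;
\item if $x\ne y$ are terms and $0<\lambda<1$, then the {\em bracket} $[x,y,\lambda]$ is a term.
\end{itemize}
The only identification is $[x,y,\lambda]=[y,x,1-\lambda]$. Put $W(x,y,\lambda):=[x,y,\lambda]$ when this is defined, and
\[W(x,x,\lambda):=x,\qquad W(x,y,0):=x,\qquad W(x,y,1):=y.\]
Choose an orientation of each pair of distinct terms. From now on brackets are written with this orientation. The {\em height} of $o$ is $0$, and the height of any other term is one more than the largest height of its immediate subterms.

Let $V\subseteq F$ be finite and closed under subterms. A {\em descent} from $v\in V$ is the following Markov chain on $V\times\N$, started at $(v,0)$. We call the second coordinate the {\em counter}.
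\begin{itemize}
\item At $(o,c)$ the chain stops.
\item From $(Tx,c)$ it moves to $(x,c+1)$.
\item At $([x,y,\lambda],c)$, let $\mu\in[0,\lambda)$ be largest with $W(x,y,\mu)\in V$. The chain {\em slides} to $(W(x,y,\mu),c)$ with probability $(1-\lambda)/(1-\mu)$, and otherwise {\em jumps} to $(y,c)$.
\end{itemize}
Each move lowers the height, or keeps the height and lowers $\lambda$. Hence we can order $V$ linearly so that every move goes down. Two descents {\em meet} if they have a state $(v,c)$ in common. For $x,y\in V$ define
\begin{equation}\label{metric}
\rho(x,y):=\PP(\text{independent descents from $x$ and $y$ do not meet}).
\end{equation}

This number does not depend on $V$. Indeed, let $V\subseteq V'$ and consider a descent in $V'$ started in $V$. Outside $V$ it visits only brackets $[x,y,\mu]$ for which some $[x,y,\lambda]$ with $\lambda>\mu$ lies in $V$. It arrives there by sliding from the nearest such bracket, with the counter unchanged. So deleting the visits outside $V$ does not affect whether two descents meet. What remains after the deletion is a descent in $V$, because the sliding probabilities telescope.

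\begin{lemma}
$\rho$ is a metric on $F$ of diameter $1$, and $\rho(Tx,Ty)=\rho(x,y)$ for all $x,y\in F$.
\end{lemma}
\begin{proof}
Clearly $\rho$ is symmetric, $\rho(x,x)=0$ and $\rho\le1$. A descent from $Tx$ consists of $(Tx,0)$, followed by a descent from $x$ with all counters increased by $1$. This gives $\rho(Tx,Ty)=\rho(x,y)$ and $\rho(o,Tx)=1$.

For the triangle inequality, fix $V$. Order the finitely many states accessible from $V\times\{0\}$ so that every move goes down. For states $s,t$, let $\delta(s,t)$ be the probability that independent trajectories from $s$ and $t$ are disjoint. We prove the triangle inequalities for $\delta$ by induction on the sum of the positions of the three states. They are trivial if two states coincide. Otherwise the largest state $s$ cannot be visited from either of the other two. If $s$ is terminal, both distances involving $s$ equal $1$, and the inequalities hold. If not, both distances satisfy
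\[\delta(s,t)=\sum_{s'}p(s,s')\,\delta(s',t),\]
where $p$ is the transition matrix. We then average the inequalities for the triples in which $s$ is replaced by $s'$.

It remains to show that $\rho(x,y)>0$ for $x\ne y$. We use induction on the sum of the positions of $x,y$ in $V$. If neither is a bracket, the first paragraph applies. Otherwise we may assume that $x$ is a bracket, and the larger of the two if both are brackets. Then a descent from $y$ cannot visit $(x,0)$. Hence $\rho(x,y)$ is an average, with positive weights, of $\rho(x',y)$ and $\rho(x'',y)$, where $x'\ne x''$ are the two successors of $x$. At least one of them differs from $y$.
\end{proof}

\begin{proposition}\label{free}
$(F,\rho,W)$ is a space of hyperbolic type.
\end{proposition}
\begin{proof}
(W3) holds by definition. Let $(x,y)$ be an oriented pair, and put $z_\lambda:=W(x,y,\lambda)$ and $D:=\rho(x,y)$. For $0<\lambda<1$, a descent from $z_\lambda$ slides all the way to $(x,0)$ with probability $1-\lambda$, and otherwise jumps to $(y,0)$. It then continues as a descent from $x$ or $y$. If it misses another descent, so does this final part. This proves (W1), whose degenerate cases are trivial. In particular,
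\[\rho(x,z_\lambda)\le\lambda D,\qquad \rho(z_\lambda,y)\le(1-\lambda)D.\]
Let $0<\mu<\lambda<1$, and take $V$ containing $z_\mu$ and $z_\lambda$. A descent from $z_\lambda$ slides to $(z_\mu,0)$ with probability $(1-\lambda)/(1-\mu)$, and otherwise jumps to $(y,0)$. Therefore
\[\rho(z_\mu,z_\lambda)\le\frac{\lambda-\mu}{1-\mu}\,\rho(z_\mu,y)\le(\lambda-\mu)D.\]
Since $D\le\rho(x,z_\mu)+\rho(z_\mu,z_\lambda)+\rho(z_\lambda,y)$, all these bounds are equalities. This is (W2).
\end{proof}

\section{Technical results}

Let $\xi_k,\xi_k'$ $(k\ge1)$ be independent and uniformly distributed on $\{0,1\}$. The {\em walk with step sizes $(b_k)$ started at $z\in\Z$} is
\[S_0:=z,\qquad S_k:=S_{k-1}+(\xi'_k-\xi_k)b_k.\]
We denote by $\tau$ the first $k\ge0$ with $S_k=0$, and put $\tau:=\infty$ if there is none. Note that the $k$th increment has variance $b_k^2/2$.

\begin{lemma}\label{coupling}
Let $X$ be a convex metric space and let $x_0,\ldots,x_M$ be given by (\ref{iter}). Then
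\[\rho(x_M,Tx_M)\le d\cdot\PP(\tau>M),\]
for the walk started at $1$ with the reversed step sizes $a_M,a_{M-1},\ldots,a_1$.
\end{lemma}
\begin{proof}
For $0\le j,l\le M$ and $c,c'\in\N$, let $Q(j,c;l,c')$ be the probability that no $i$ with $0\le i\le\min(j,l)$ satisfies
\begin{equation}\label{meeting}
c+\sum_{i<k\le j}\xi_ka_k=c'+\sum_{i<k\le l}\xi'_ka_k.
\end{equation}
Since $Q(M,0;M,1)=\PP(\tau>M)$, it suffices to prove
\[\rho(T^cx_j,T^{c'}x_l)\le d\cdot Q(j,c;l,c').\]
We use induction on $j+l$. As $T$ is nonexpansive and $Q$ depends on $c,c'$ only through $c-c'$, we may assume that $\min(c,c')=0$. If $(j,c)=(l,c')$, the left side vanishes. Otherwise we may assume by symmetry that $c=0$, and that $c'>0$ or $j>l$. In both cases $i=j$ is not an admissible solution of (\ref{meeting}). If $j=0$, it follows that $Q=1$, and we are done. If $j>0$, conditioning on $\xi_j$ gives
\[Q(j,0;l,c')=\frac12Q(j-1,0;l,c')+\frac12Q(j-1,a_j;l,c'),\]
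while (W1) gives
\[\rho(x_j,T^{c'}x_l)\le\frac12\rho(x_{j-1},T^{c'}x_l)+\frac12\rho(T^{a_j}x_{j-1},T^{c'}x_l).\]
The induction hypothesis completes the proof.
\end{proof}

In the next two lemmas we fix $s\in\N$ and take
\begin{equation}\label{ruler}
a:=2^s,\qquad b_k:=\gcd(k,a)\quad(k\ge1).
\end{equation}
Let $R_s:=(b_1,\ldots,b_a)$ be one period of this sequence. Thus $R_0=(1)$, $R_1=(1,2)$ and $R_2=(1,2,1,4)$. In $R_s$ the value $a$ occurs once, and $2^i$ occurs $a/2^{i+1}$ times for $i<s$. Hence
\begin{equation}\label{sums}
\sum_{k=1}^ab_k=\frac{(s+2)a}2,\qquad a^2\le\sum_{k=1}^ab_k^2\le\frac32a^2.
\end{equation}

\begin{lemma}\label{hit}
Assume (\ref{ruler}). Given the walk up to a time $t$ with $|S_t|\le a$, the probability that $S_k=0$ for some $k\in(t,t+2a]$ is at least $1/(120(s+2))$.
\end{lemma}
\begin{proof}
For a set $I$ of consecutive indices put $\Delta_I:=\sum_{k\in I}(\xi'_k-\xi_k)b_k$.

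Suppose that $|I|\ge2^i$, where $0\le i\le s$. For every $j<i$, the set $I$ contains some $k\equiv2^j\pmod{2^{j+1}}$, and then $b_k=2^j$. Choose one such index for each $j$. The sum of the corresponding terms $\xi'_kb_k$ is uniform on $2^i$ values. Conditioning on all other variables, we get $\PP(\Delta_I=0)\le2^{-i}$. Consequently, given a zero at time $k$, the expected number of zeros at times $k,\ldots,k+2a-1$ is at most
\begin{equation}\label{green}
1+\sum_{i=0}^s2^i\cdot2^{-i}=s+2.
\end{equation}

Suppose now that $a<|I|\le2a$. Then all the sizes $1,2,4,\ldots,a$ occur in $I$. Separating one index of each size, we write
\[\Delta_I=(U'-U)+(H'-H),\]
with four independent variables. Here $U,U'$ are uniform on $\{0,\ldots,2a-1\}$. The variables $H,H'$ have the same law, with variance at most $3a^2/4$ by (\ref{sums}). By Chebyshev's inequality, $H$ lies in a fixed interval of length $4a$ with probability at least $3/4$. Dividing this interval into eight equal parts and applying the Cauchy-Schwarz inequality, we get
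\[\PP(|H'-H|\le a/2)\ge\frac18\left(\frac34\right)^2>\frac1{15}.\]
For integers $|u|\le3a/2$ we have $\PP(U'-U=u)=(2a-|u|)/(4a^2)\ge1/(8a)$. Hence $\PP(\Delta_I=z)\ge1/(120a)$ for every integer $|z|\le a$.

Let $N$ be the number of zeros of the walk in $(t+a,t+2a]$. Conditionally on the walk up to time $t$, the last estimate gives $\E N\ge1/120$. Applying (\ref{green}) at the first of these zeros gives $\E N\le(s+2)\PP(N>0)$.
\end{proof}

\begin{lemma}{\bf (Main technical lemma)}\label{stage}\\
Assume (\ref{ruler}), let the walk start at $z$, and put
\[Y_k:=|S_{\min(k,\tau)}|,\qquad B:=|z|+150(s+2)a.\]
Then
\begin{enumerate}
\item $\E Y_\sigma\le B$ for every bounded stopping time $\sigma$;
\item $\PP(\tau>m^2a)\le 5B/(ma)$ for every integer $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The process $(Y_k)$ is a submartingale. Its drift $\E(Y_{k+1}-Y_k\mid S_0,\ldots,S_k)$ vanishes unless $0<Y_k<a$, because all steps have size at most $a$. Whenever $0<Y_k<a$ and no trial is in progress, we start a {\em trial}, which consists of the next $2a$ steps. All steps with nonzero drift belong to trials.

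By Lemma \ref{hit}, each trial reaches $0$ with conditional probability at least $1/(120(s+2))$, and no trial starts after that. So the expected number of trials is at most $120(s+2)$. Given the past, the expected total drift during a trial equals the expected increase of $Y$ during it. This is at most the $L^2$-norm of the increment of the stopped walk, which by (\ref{sums}) is at most $\sqrt{3/2}\,a\le5a/4$. Hence the expected sum of all drifts is at most $150(s+2)a$, and (i) follows by optional stopping.

(ii) Put $L:=ma$ and $K:=m^2a$. We may assume that $|z|<L$. Let $\sigma$ be the minimum of $K$, $\tau$ and the first time at which $Y_k\ge L$. Then $Y_\sigma\le L+a\le2L$. By (i),
\[\PP(Y_\sigma\ge L)\le B/L,\qquad \E Y_\sigma^2\le2LB.\]
The process $S_k^2-\frac12\sum_{i\le k}b_i^2$ is a martingale, and $\sum_{i\le K}b_i^2\ge L^2$ by (\ref{sums}). Therefore
\[\frac{L^2}2\,\PP(\sigma=K)\le\E Y_\sigma^2\le2LB.\]
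If $\tau>K$, then $Y_\sigma\ge L$ or $\sigma=K$. Thus $\PP(\tau>K)\le B/L+4B/L$.
\end{proof}

We now join the scales. For $J\in\N$ and $0\le s\le J$ put
\begin{equation}\label{schedule}
m_s:=1500(J+2)(J+1-s)^2.
\end{equation}
Let $\mathbf b_J$ be the finite sequence consisting of $m_0^2$ copies of $R_0$, then $m_1^2$ copies of $R_1$, and so on, ending with $m_J^2$ copies of $R_J$. Let $\mathbf a_J$ be $\mathbf b_J$ read backwards.

\begin{corollary}\label{survival}
The sum of the entries of $\mathbf b_J$ is at most $4\cdot10^8(J+2)^32^J$. The walk with step sizes $\mathbf b_J$ started at $1$ avoids $0$ with probability at most $3/((J+2)2^J)$.
\end{corollary}
\begin{proof}
By (\ref{sums}) and the identity $\sum_{i\ge1}i^42^{-i}=150$, the sum of the entries is
\[\sum_{s=0}^Jm_s^2(s+2)2^{s-1}\le1500^2\cdot150\,(J+2)^32^J\le4\cdot10^8(J+2)^32^J.\]
Let $A_s$ be the expectation of $|S_{\min(k,\tau)}|$ at the end of the copies of $R_s$, and let $P_s$ be the probability that $0$ has been avoided until then. Put $A_{-1}=P_{-1}:=1$ and
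\[B_s:=A_{s-1}+150(s+2)2^sP_{s-1}.\]
Apply Lemma \ref{stage} conditionally at the beginning of the copies of $R_s$, on the event that $0$ has been avoided so far. This gives
\[A_s\le B_s,\qquad P_s\le\frac{5B_s}{m_s2^s}.\]
For $s<J$ it follows that
\[B_{s+1}\le B_s\left(1+\frac{1500(s+3)}{m_s}\right)\le B_s\left(1+\frac1{(J+1-s)^2}\right).\]
Since $B_0=301$ and $\prod_{i\ge2}(1+i^{-2})\le e^{\pi^2/6-1}<2$, we have $B_J\le602$. Hence
\[P_J\le\frac{3010}{1500(J+2)2^J}\le\frac3{(J+2)2^J}.\qedhere\]
\end{proof}

The next proposition limits what any choice of step sizes can achieve.

\begin{proposition}\label{range}
Let $N\ge2$, and let $c_1,\ldots,c_m$ be nonnegative integers with sum at most $N$. Let $e_1,\ldots,e_m$ be independent uniform signs and $Z_k:=\sum_{j\le k}e_jc_j$. Then
\[R:=\E\,\#\{Z_0,\ldots,Z_m\}\le\frac{10^6N}{(\log N)^2}.\]
\end{proposition}
\begin{proof}
Put $q_k:=\PP(Z_l\ne Z_k\text{ for all }k<l\le m)$. Counting each value at its last visit gives
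\[R=\sum_{k=0}^mq_k,\qquad \sum_{k=j}^m\PP(Z_k=Z_j)\,q_k=1\quad(0\le j\le m).\]
Hence the function $\Phi(\theta):=\E\,\bigl|\sum_kq_k\exp(i\theta Z_k)\bigr|^2$ satisfies
\begin{equation}\label{energy}
\int_0^\pi\Phi(\theta)\,d\theta=\pi\sum_{j,k}q_jq_k\PP(Z_j=Z_k)\le2\pi R.
\end{equation}
We shall bound this integral from below on each dyadic interval.

Let $H_k:=\sum_{l\ge k}q_l\exp(i\theta(Z_l-Z_k))$. Its mean $f_k$ is real, and
\[H_{k-1}=q_{k-1}+\exp(i\theta e_kc_k)H_k,\]
where $e_k$ is independent of $H_k$. Taking means and variances, we get
\[q_{k-1}=f_{k-1}-f_k\cos\theta c_k,\qquad \Var H_{k-1}=\Var H_k+f_k^2\sin^2\theta c_k.\]
The first identity also holds for $k=m+1$ if we put $f_{m+1}=c_{m+1}:=0$. Since $H_m$ is constant, the second gives
\begin{equation}\label{squares}
\Phi(\theta)=\sum_{k=0}^mg_k^2,\qquad g_0:=|f_0|,\quad g_k:=|f_k\sin\theta c_k|\quad(k\ge1).
\end{equation}

Fix $r\in\{1,2,4,\ldots\}$ and let $\theta$ be uniformly distributed on $[\pi/(2r),\pi/r]$. Call an index $k\in\{1,\ldots,m\}$ {\em long} if $c_k>r/2$, and {\em short} otherwise. For short $k$ we have $\theta c_k\le\pi/2$, so
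\begin{equation}\label{short}
0\le1-\cos\theta c_k\le\sin^2\theta c_k\le\frac{\pi c_k}r\,|\sin\theta c_k|.
\end{equation}
For long $k$, the number $\theta c_k$ is uniform on an interval of length $\ell\ge\pi/4$. The set where $|\sin|<1/20$ lies within distance $\pi/40$ of $\pi\Z$, so it meets this interval in measure at most $(\ell/\pi+1)\pi/20\le\ell/4$. Thus $|\sin\theta c_k|\ge1/20$ with probability at least $3/4$.

Partition $\{0,\ldots,m\}$ into blocks $[u,v)$, where $u$ is $0$ or long, and $v$ is the next long index or $m+1$. Call a block {\em good} if $|\sin\theta c_k|\ge1/20$ for each long $k\in\{u,v\}$. Every block is good with probability at least $1/2$. For a good block, (\ref{short}) gives
\begin{align*}
\sum_{u\le k<v}q_k&=f_u-f_v\cos\theta c_v+\sum_{u<k<v}(1-\cos\theta c_k)f_k\\
&\le20g_u+20g_v+\sum_{u<k<v}\frac{\pi c_k}r\,g_k.
\end{align*}
Put $\Psi(r):=1+\sum_{k=1}^m\min(1,c_k^2/r^2)$. By (\ref{squares}) and the Cauchy-Schwarz inequality, the sum of the $q_k$ over all good blocks is at most
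\[80\left(g_0+\sum_{k=1}^m\min(1,c_k/r)\,g_k\right)\le80\sqrt{\Psi(r)\Phi(\theta)}.\]
The average of this sum over $\theta$ is at least $R/2$. By Jensen's inequality,
\begin{equation}\label{dyadic}
\int_{\pi/(2r)}^{\pi/r}\Phi(\theta)\,d\theta\ge\frac{\pi R^2}{2\cdot160^2\,r\Psi(r)}.
\end{equation}

Finally, let $r$ run over the powers of $2$ in $[1,N]$. There are more than $\log N$ of them. We have $\sum_rr\le2N$ and $\sum_r\min(r,c^2/r)\le4c$ for each $c\ge0$. So $\sum_rr\Psi(r)\le6N$, and the Cauchy-Schwarz inequality gives
\[\sum_r\frac1{r\Psi(r)}\ge\frac{(\log N)^2}{6N}.\]
Summing (\ref{dyadic}) and comparing with (\ref{energy}), we obtain $R\le24\cdot160^2N/(\log N)^2$. This implies the claim.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item Let $(X,\rho,W)$ be a convex metric space, $C\subseteq X$ a convex set of diameter at most $d$, and $T:C\to C$ nonexpansive. Let $x\in C$ and $J\in\N$. The iteration (\ref{iter}) with exponents $\mathbf a_J$ uses at most $4\cdot10^8(J+2)^32^J$ evaluations of $T$, and its last point $y$ satisfies
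\[\rho(y,Ty)\le\frac{3d}{(J+2)2^J}.\]
\item There are a space of hyperbolic type of diameter $1$, a distance-preserving self-mapping $T$ of it, and a point $x$ with the following property. For every $n\ge1$, every point $y$ reachable from $x$ with $n$ evaluations satisfies
\[\rho(y,Ty)\ge\frac{(\log 2n)^2}{4\cdot10^6\,n}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Combine Lemma \ref{coupling} with Corollary \ref{survival}.

(ii) Take the space $F$ of Proposition \ref{free}, its mapping $T$, and $x:=o$. Let $y$ be reachable with $n$ evaluations, made at $y_0,\ldots,y_{n-1}$. By induction on the sets $K_i$, every subterm of $y$ of the form $Tu$ is one of $Ty_0,\ldots,Ty_{n-1}$. A descent from $y$ increases its counter only at such subterms, and it visits each term at most once. So its counter never exceeds $n$.

Fix $K\in\N$ and a finite set $V$, closed under subterms, which contains $T^Ky$. Run two independent descents from $y$ in $V$. Let
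\[y=v_0>v_1>\cdots>v_m=o\]
be the terms visited by both, regardless of the counters. Let $Z_j$ be the counter of the first descent at $v_j$ minus that of the second. Then $Z_0=0$, and the numbers $c_j:=|Z_j-Z_{j-1}|$ have sum at most $2n$.

Suppose we exchange the pieces of the two paths between $v_{j-1}$ and $v_j$ and recompute the counters. The probability of the pair of paths is unchanged, since it is the same product of transition probabilities. The list of common terms is also unchanged, since both paths are decreasing. The increment $Z_j-Z_{j-1}$ changes sign, and all other increments stay the same. These exchanges are commuting involutions. Hence, conditionally on $v_0,\ldots,v_m$ and $c_1,\ldots,c_m$, the nonzero increments have independent uniform signs. Proposition \ref{range} gives
\begin{equation}\label{rangebound}
\E\,\#\{Z_0,\ldots,Z_m\}\le\frac{2\cdot10^6\,n}{(\log2n)^2}.
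\end{equation}

For $k\le K$, a descent from $T^ky$ first visits the terms $T^ky,\ldots,Ty$, which cannot be visited from $y$. It then continues as a descent from $y$ with all counters increased by $k$. By (\ref{metric}), therefore,
\[\PP\bigl(k\in\{Z_0,\ldots,Z_m\}\bigr)=1-\rho(y,T^ky)\ge1-k\delta,\qquad\text{where }\delta:=\rho(y,Ty)>0.\]
Choose $K\ge1/\delta$ and sum over $0\le k\le K$. We get
\[\E\,\#\{Z_0,\ldots,Z_m\}\ge\sum_{k\ge0}\max(1-k\delta,0)\ge\frac1{2\delta}.\]
Together with (\ref{rangebound}), this proves (ii).
\end{proof}

\begin{remark}
Part (i) uses (W1) only for $\lambda=1/2$. It also applies to unbounded $C$ if $T$ has a fixed point $p$. Indeed, the intersection of $C$ with the closed ball of center $p$ and radius $\rho(x,p)$ is convex and $T$-invariant, so one can take $d:=2\rho(x,p)$.
\end{remark}

The two parts of the theorem determine the optimal rate.

\begin{corollary}\label{complexity}
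Under the hypotheses of Theorem \ref{main}(i), let $0<\eps<d$. For a suitable $J$ depending only on $d/\eps$, the iteration yields a point $y$ with $\rho(y,Ty)\le\eps$ after at most
\[h(\eps,d):=4\cdot10^9\,\frac d\eps\left(\log\frac{12d}\eps\right)^2\]
evaluations of $T$. As $d/\eps\to\infty$, this is optimal up to a constant factor among all methods producing reachable points, even in spaces of hyperbolic type.
\end{corollary}
\begin{proof}
Let $J$ be least with $(J+2)2^J\ge3d/\eps$. Then $J\ge1$ and $(J+1)2^{J-1}<3d/\eps$. It follows that $(J+2)2^J<9d/\eps$ and $J+2<\log(12d/\eps)$. Now apply Theorem \ref{main}(i).

For optimality, multiply the metric in Theorem \ref{main}(ii) by $d$. If a point with displacement at most $\eps$ is reachable with $n\ge1$ evaluations, then $n\ge u(\log2n)^2$, where $u:=d/(4\cdot10^6\eps)$. In particular $n\ge u$, and so $n\ge u(\log2u)^2$ whenever $u\ge1$.
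\end{proof}

The accuracy need not be chosen in advance.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}(i), run (\ref{iter}) with the infinite schedule $\mathbf a_0,\mathbf a_1,\mathbf a_2,\ldots$. Let $z_n$ be the endpoint of the last block completed within $n$ evaluations, or $x$ if there is none. There is an absolute constant $c$ such that
\[\rho(z_n,Tz_n)\le c\,d\,\frac{(\log n)^2}n\qquad(n\ge2).\]
Moreover, $(\rho(x_k,p))$ is non-increasing for every fixed point $p$ of $T$. If $C$ is compact, then $(x_k)$ converges to a fixed point.
\end{corollary}
\begin{proof}
The blocks $\mathbf a_0,\ldots,\mathbf a_J$ together cost at most $N_J:=8\cdot10^8(J+2)^32^J$ evaluations, and $N_{J+1}\le7N_J$. If $N_J\le n<N_{J+1}$, then $J+2\le\log n$ and the block $\mathbf a_J$ has been completed. Theorem \ref{main}(i) holds for every starting point, so
\[\rho(z_n,Tz_n)\le\frac{3d}{(J+2)2^J}\le21\cdot8\cdot10^8\,d\,\frac{(\log n)^2}n.\]
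For $n<N_0$ we use the trivial bound $d$.

If $Tp=p$, then (W1) gives
\[\rho(x_k,p)\le\frac12\rho(x_{k-1},p)+\frac12\rho(T^{a_k}x_{k-1},p)\le\rho(x_{k-1},p).\]
If $C$ is compact, the endpoints of the blocks have a cluster point $p$, which is a fixed point by the first part. The monotonicity then gives $x_k\to p$.
\end{proof}

We end with a class of spaces in which (W4) can fail. Rates for Halpern's iteration in CAT(1)-spaces of diameter strictly less than $\pi/2$ were obtained in \cite{LN}. The following bound is uniform up to and including diameter $\pi/2$.

\begin{corollary}
Let $X$ be a CAT(1)-space of diameter at most $\pi/2$, let $T:X\to X$ be nonexpansive, and let $0<\eps<\pi/2$. From any starting point, the iteration of Corollary \ref{complexity} yields a point $y$ with $\rho(y,Ty)\le\eps$ after at most $h(\eps,\pi/2)$ evaluations.
\end{corollary}
\begin{proof}
The space is uniquely geodesic, and all its triangles have perimeter less than $2\pi$ (see \cite[Chapter II.1]{BH}). Define $W$ by the geodesics. On the unit $2$-sphere, the distance from a point is convex along geodesics of length less than $\pi$ in the closed hemisphere centered at that point. The CAT(1) comparison therefore gives (W1), and Corollary \ref{complexity} applies.
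\end{proof}

\end{document}
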